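\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PG}{\mathrm{PG}}

\title{A proof of Ward's conjecture on Griesmer codes,\\
with the best divisor and a puncturing theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a linear code over $\F_q$, $q=p^f$, that meets the Griesmer bound.
Ward conjectured that if $p^e\ge q$ divides the minimum distance $d$, then
$p^{e+1}/q$ divides all weights. We prove a stronger statement: if
$d\equiv aq^t\pmod{q^{t+1}}$ with $t\ge1$ and $0<a<q$, then all weights are
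divisible by the least power of $p$ exceeding $aq^{t-1}$. Examples built from
additive nonlinear codes show that this power is the best possible for all $q$,
$t$ and $a$. Under a condition on the next digit of $d$, a Griesmer code whose
distance falls short of a multiple of $q$ by less than $\sqrt q$ is shown to be
a punctured divisible Griesmer code. The divisibility theorem is carried over
to additive codes and to the spectra of coset graphs.
\end{abstract}

\section{Introduction}\label{s:intro}

The length of a linear $[n,k,d]$ code over $\F_q$ satisfies the Griesmer bound
\cite{Gri,SS}
\[
 n\ \ge\ g(k,d)=\sum_{i=0}^{k-1}\left\lceil d/q^i\right\rceil ,
\]
and the codes that attain it are called \emph{Griesmer codes}. Simplex codes,
first order Reed--Muller codes, the ternary Golay codes, the hexacode, and the
codes of ovoids and of maximal arcs are examples. A code is
\emph{$\Delta$-divisible} if $\Delta$ divides all its weights. Divisibility is
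one of the main tools for classifying Griesmer codes and for showing that they
do not exist.

In 1998 Ward \cite{W98} proved that a Griesmer code over a prime field $\F_p$
is $p^e$-divisible as soon as $p^e\mid d$. This fails over other fields: the
$[6,3,4]$ hexacode has words of weight $6$. For $q=p^f$ he proposed the
following substitute, see \cite{W01}.

\medskip\noindent
\textbf{Ward's conjecture.} \emph{If $p^e\ge q$ divides the minimum distance of
a Griesmer code over $\F_q$, then the code is $(p^{e+1}/q)$-divisible.}
\medskip

The strongest general results known to us are those of Deng, Huang and Xiang
\cite{DHX}. They obtain the divisor $p^e$ when $q^e\mid d$, and the divisor
$\lceil p^{e-(f-1)(q-2)}\rceil$ when $p^e\mid d$. Planar codes, and more
generally the case $q^{k-2}\mid d$, were studied in the language of arcs and
minihypers in \cite{BHLW,LS,LV}. In that case our divisibility theorem and our
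examples overlap with those papers.

In this note we prove the conjecture and determine the best divisor. The answer
depends only on the last nonzero digit of $d$ in base $q$ and on its position.
For a positive multiple $d$ of $q$, write
\begin{equation}\label{eq:digit}
 d\equiv aq^t \pmod{q^{t+1}},\qquad t\ge1,\quad 1\le a\le q-1,
\end{equation}
and put
\[
 J(d)=aq^{t-1},\qquad
 \Delta(d)=\text{the least power of $p$ larger than $J(d)$}.
\]
Our main result is that \emph{every Griesmer code with $q\mid d$ is
$\Delta(d)$-divisible} (Theorem~\ref{th:div}). This is often more than was
conjectured. For $q=16$ and $d\equiv144\pmod{256}$, the conjecture predicts the
divisor $2$, while $\Delta(d)=16$. No higher power of $p$ is valid in general
(Theorem~\ref{th:sharp}).

We also treat distances just below a multiple of $q$. Let $q\mid d_0$,
$1\le\eta<\sqrt q$ and $J(d_0)\ge\max(q/p,\eta+1)$. We show that every Griesmer
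code of distance $d_0-\eta$ is obtained by puncturing a Griesmer code of
distance $d_0$ (Theorem~\ref{th:punct}). Extension theorems in the style of
Hill and Lizak \cite{Hill,LRS} assume congruences on all the weights. Here the
congruences follow from the parameters alone. For $k=3$ and $\eta=1$, compare
Barlotti's theorem on arcs that are one point short of being maximal
\cite{Bar}.

Shi, Krotov and Sol\'e \cite{SKS} solved an
old existence problem with a punctured divisible code, the punctured
dodecacode, which is additive but not linear. They then moved it to a subfield
by a concatenation that preserves the coset graph. The same three devices
appear below. Puncturing a divisible code explains the Griesmer codes of
Section~\ref{ss:punct}. Additive nonlinear codes supply the extremal examples.
Concatenation gives the results on additive codes.

The proofs themselves use the polynomial method. The product
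$\prod(1+\tau\ell^{q-1})$ is familiar from the work of Ball, Blokhuis and
Mazzocca on maximal arcs \cite{BBM}, and Griesmer subcodes are a standard tool,
used for instance in \cite{DHX}. We combine the two by showing that the first
coefficients of this product vanish \emph{as polynomials}, a property that
passes from shortened codes to the whole code.

Section~\ref{s:def} fixes the notation. Section~\ref{s:codes} contains the
results on linear codes. Section~\ref{s:graphs} deals with additive codes and
coset graphs, and Section~\ref{s:concl} lists some open problems.

\section{Definitions and notation}\label{s:def}

Throughout, $q=p^f$ with $p$ prime, $[k]=(q^k-1)/(q-1)$, and $\wt$ is the
Hamming weight. Codes have dimension $k\ge2$; the one-dimensional case of our
theorems is trivial.

\subsection{Linear codes}

The coordinates of a linear $[n,k,d]$ code $C$ are linear forms
$\ell_1,\dots,\ell_n$ on $C$, that is, elements of the dual space $C^*$. In a
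Griesmer code none of them is zero. A \emph{point} is a one-dimensional
subspace $P$ of $C^*$, and $\ell_P$ denotes a generator of $P$. The
\emph{multiplicity} $K(P)$ is the number of $i$ with $\ell_i\in P$. The
\emph{shortened code} $C_P$ is the subcode $\ker\ell_P$, with these $K(P)$
coordinates deleted. \emph{Puncturing} a code means deleting a coordinate.

Since $g(k,d)$ is strictly increasing in $d$, a code of length $g(k,d)$,
dimension $k$ and minimum distance at least $d$ has minimum distance exactly
$d$. Note also that $g(k,d+1)=g(k,d)+1$ when $q\nmid d$.

\subsection{Additive codes}

An \emph{additive code} over a finite field is an additive subgroup of the
Hamming space. In Section~\ref{s:graphs} we consider additive codes over
$\F_{q^r}$ that are linear over $\F_q$. For $q=p$ these are all the additive
codes over $\F_{p^r}$.

\subsection{A power series}

Let $S$ be the ring of polynomials over $\F_q$ in a basis of $C^*$. Its
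elements are formal polynomials, not just functions on $C$. We attach to $C$
the series
\[
 \Psi_C(\tau)=\prod_{i=1}^n\bigl(1+\tau\ell_i^{\,q-1}\bigr)^{-1}
 =\sum_{j\ge0}\psi_j\tau^j\ \in S[[\tau]].
\]
The coefficient $\psi_j$ is a form of degree $j(q-1)$, and each factor depends
only on the point spanned by $\ell_i$. Restricting $\Psi_C$ to a subcode gives
the series of that subcode. Evaluating it at a codeword $c$ gives
$(1+\tau)^{-\wt(c)}$, so that
\begin{equation}\label{eq:eval}
 \psi_j(c)=\binom{-\wt(c)}{j}\bmod p .
\end{equation}

We need one classical fact. Put $\Theta=\prod_P(1+\tau\ell_P^{\,q-1})$, the
product over all $[k]$ points. Then
\begin{equation}\label{eq:dickson}
 \Theta\equiv1\pmod{\tau^{q^{k-1}}}.
\end{equation}
Indeed, $\prod_{\ell\in C^*}(X-\ell)=X^{q^k}\,\Theta(-X^{1-q})$. A monic
polynomial whose roots are simple and form an $\F_q$-space involves only the
monomials $X^{q^i}$ \cite[Ch.~3]{LN}. So $\tau^j$ with $j>0$ can occur in
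$\Theta$ only if $j(q-1)\ge q^k-q^{k-1}$.

\section{Linear codes}\label{s:codes}

\subsection{Divisibility}\label{ss:div}

We begin by counting the shortenings of a Griesmer code that are again Griesmer
codes.

\begin{lemma}\label{l:short}
Let $C$ be a Griesmer $[n,k,d]$ code and $s=\lceil d/q^{k-1}\rceil$.
\begin{itemize}
\item[\rm(i)] Every point has $K(P)\le s$. If $K(P)=s$, then $C_P$ is a
Griesmer $[n-s,k-1,d]$ code.
\item[\rm(ii)] At least $g(k,d')$ points have $K(P)=s$, where
$d'=d-(s-1)q^{k-1}\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The code $C_P$ has length $n-K(P)$, dimension $k-1$ and minimum distance at
least $d$. Hence $n-K(P)\ge g(k-1,d)=n-s$, and both claims follow.

(ii) If $N$ points have multiplicity $s$, then $n\le(s-1)[k]+N$. Therefore
\[
 N\ \ge\ \sum_{i=0}^{k-1}\Bigl(\lceil d/q^i\rceil-(s-1)q^{k-1-i}\Bigr)=g(k,d').
 \qedhere
\]
\end{proof}

The next proposition is the basis of Theorems~\ref{th:div} and~\ref{th:punct}.

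\begin{proposition}\label{p:van}
Let $C$ be a Griesmer code of minimum distance $d=d_0-\eta$, where $q\mid d_0$
and $0\le\eta<q$. Then $\psi_j$ is the zero polynomial for all $j$ with
$\eta<j\le J(d_0)$.
\end{proposition}

\begin{proof}
Let $a$ and $t$ be given by \eqref{eq:digit} for $d_0$, and let
$\eta<j\le aq^{t-1}$. Note that $j<q^t$. We fix $d$ and use induction on $k$.

Suppose first that $2\le k\le t+1$. Then $\lceil d/q^i\rceil=d_0/q^i$ for
$1\le i\le k-1$. So $s=d_0/q^{k-1}$ and $n=s[k]-\eta$. By
Lemma~\ref{l:short}(i), the integers $s-K(P)$ are nonnegative, and they add up
to $\eta$. We have
\[
 \Psi_C=\Theta^{-s}\prod_P\bigl(1+\tau\ell_P^{\,q-1}\bigr)^{s-K(P)} .
\]
Since $q^{t-k+1}$ divides $s$ and the characteristic is $p$,
\eqref{eq:dickson} gives $\Theta^{s}\equiv1\pmod{\tau^{q^t}}$. The remaining
product has degree at most $\eta$ in $\tau$. Hence $\psi_j=0$.

Now let $k\ge t+2$, and let $N$ be the number of points $P$ with $K(P)=s$. For
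each of them, $C_P$ is a Griesmer code of dimension $k-1$ and minimum distance
$d$. By induction, $\psi_j$ restricts to the zero polynomial on $\ker\ell_P$,
which means that $\ell_P$ divides $\psi_j$ in $S$. Thus $\psi_j$ is divisible
by a product of $N$ pairwise nonproportional linear forms.

The number $d'$ of Lemma~\ref{l:short} is positive and congruent to $aq^t-\eta$
modulo $q^{t+1}$. So $d'\ge aq^t-\eta$, and
\[
 N\ \ge\ d'+\lceil d'/q\rceil\ \ge\ aq^t-\eta+aq^{t-1}\ >\ aq^t\ >\ j(q-1).
\]
As $\psi_j$ is a form of degree $j(q-1)$, it is zero.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:div}
Every Griesmer code over $\F_q$ whose minimum distance $d$ is a multiple of $q$
is $\Delta(d)$-divisible.
\end{theorem}

\begin{proof}
Let $c$ be a nonzero codeword, and let $p^v$ be the largest power of $p$
dividing $\wt(c)$. The coefficient of $\tau^{p^v}$ in
$(1+\tau)^{-\wt(c)}=(1+\tau^{p^v})^{-\wt(c)/p^v}$ is nonzero modulo $p$. So
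$\psi_{p^v}(c)\ne0$. Proposition~\ref{p:van} with $\eta=0$ gives $p^v>J(d)$,
that is, $p^v\ge\Delta(d)$.
\end{proof}

\begin{corollary}\label{c:ward}
Ward's conjecture holds for every prime power $q$.
\end{corollary}

\begin{proof}
If $p^e\ge q$ divides $d$, then $p^e$ divides $aq^t$. Hence $J(d)\ge p^e/q$ and
$\Delta(d)\ge p^{e+1}/q$.
\end{proof}

\begin{remark}
For $q=p$ we have $\Delta(d)=p^t$, so Theorem~\ref{th:div} contains Ward's
theorem \cite{W98}. For every $q$, the divisor $\Delta(d)$ equals $q^t$ when
$a\ge q/p$.
\end{remark}

\subsection{Punctured codes}\label{ss:punct}

In this subsection $C$ is a Griesmer $[n,k,d]$ code with $d=d_0-\eta$, where
\begin{equation}\label{eq:hyp}
 q\mid d_0,\qquad 1\le\eta<\sqrt q,\qquad J=J(d_0)\ge\max(q/p,\ \eta+1).
\end{equation}
The last condition always holds when $q^2\mid d_0$. We write $m\bmod q$ for the
residue of $m$ in $\{0,\dots,q-1\}$.

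\begin{lemma}\label{l:lucas}
Let $m$ be an integer such that $\binom mj\equiv0\pmod p$ for all $j$ with
$\eta<j\le\min(J,q-1)$. Then $m\bmod q\le\eta$.
\end{lemma}

\begin{proof}
Let $u=m\bmod q$. For $j<q$ we have $\binom mj\equiv\binom uj\pmod p$. Suppose
that $u>\eta$. If $u\le J$, then $j=u$ contradicts the hypothesis. So
$u>J\ge\max(q/p,\eta+1)$. If $q=p$, take $j=\eta+1$. If $q>p$, take $j=q/p$,
which is at least $\sqrt q>\eta$. In both cases $\binom uj\not\equiv0\pmod p$
by Lucas' theorem, a contradiction.
\end{proof}

Define the \emph{excess} of a nonzero codeword by
$\varepsilon(c)=(\wt(c)-d)\bmod q$. By Proposition~\ref{p:van},
\eqref{eq:eval} and Lemma~\ref{l:lucas}, we have $(-\wt(c))\bmod q\le\eta$.
Since $d\equiv-\eta\pmod q$, this says that
\begin{equation}\label{eq:excess}
 0\le\varepsilon(c)\le\eta\qquad\text{for all nonzero }c\in C .
\end{equation}
The \emph{total excess} of a subcode is the sum of $\varepsilon$ over its
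nonzero words, taken up to scalar multiples. The proof of the next lemma ends
with a degree reduction that goes back to R\'edei \cite{Red}.

\begin{lemma}\label{l:line}
A two-dimensional subcode that contains a nonzero word of excess $0$ has total
excess $\eta$.
\end{lemma}

\begin{proof}
Choose a basis $c_0,c_1$ of the subcode with $\varepsilon(c_0)=0$, and write
its words as $Zc_0+Yc_1$. Among the coordinates that do not vanish on the
subcode, let $K_\infty$ be proportional to $Y$, and let $K_b$ be proportional
to $Z-bY$, for $b\in\F_q$. Put $\varepsilon_b=\varepsilon(bc_0+c_1)$. We have
$\wt(c_0)=\sum_bK_b$ and $\wt(bc_0+c_1)=\wt(c_0)+K_\infty-K_b$. Hence
\[
 \varepsilon_b\equiv K_\infty-K_b,\qquad
 \sum_b\varepsilon_b\equiv-\wt(c_0)\equiv\eta\pmod q .
\]
So the total excess is $\sum_b\varepsilon_b=\eta+yq$ with $y\ge0$, and we must
show that $y=0$.

Restrict $\Psi_C$ to the subcode and set $Y=1$, $Z=z$. By \eqref{eq:dickson} in
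dimension two, the result is
\[
 \Psi=\Theta^{-K_\infty}\prod_b\bigl(1+\tau(z-b)^{q-1}\bigr)^{K_\infty-K_b}
 \equiv\prod_b\bigl(1+\tau(z-b)^{q-1}\bigr)^{\varepsilon_b}\pmod{\tau^q}.
\]
Let $R(z)=\prod_b(z-b)^{\varepsilon_b}=\sum_mR_mz^m$. Its Hasse derivatives
$R^{[j]}=\sum_m\binom mjR_mz^{m-j}$ satisfy $R(z+X)=\sum_jR^{[j]}(z)X^j$. Since
\[
 (z-b)\bigl(1+\tau(z-b)^{q-1}\bigr)=(1+\tau)(z-b)+\tau(z^q-z),
\]
we obtain, modulo $\tau^q$,
\begin{equation}\label{eq:taylor}
 R\,\Psi\equiv(1+\tau)^{\eta+yq}\,R\Bigl(z+\frac{\tau(z^q-z)}{1+\tau}\Bigr)
 \equiv\sum_{j\ge0}R^{[j]}(z)\,(z^q-z)^j\,\tau^j(1+\tau)^{\eta-j}.
\end{equation}

We claim that $R^{[j]}=0$ for $\eta<j\le\min(J,q-1)$. Otherwise take the least
$j$ in this range with $R^{[j]}\ne0$. The terms of \eqref{eq:taylor} with index
at most $\eta$ are polynomials of degree at most $\eta$ in $\tau$. So the
coefficient of $\tau^j$ on the right is $R^{[j]}(z^q-z)^j\neq0$. On the left it
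is zero by Proposition~\ref{p:van}. This proves the claim.

By Lemma~\ref{l:lucas}, every $m$ with $R_m\ne0$ has the form $m=m_0+qm_1$ with
$0\le m_0\le\eta$ and $0\le m_1\le y$. The polynomial $\sum_mR_mz^{m_0+m_1}$
takes the same values as $R$ on $\F_q$. Its degree is exactly $\eta+y$, because
only the leading term of $R$ contributes to that exponent. Hence $R$ has at
most $\eta+y$ distinct roots. By \eqref{eq:excess} each has multiplicity at
most $\eta$, so $\eta+yq\le\eta(\eta+y)$. This gives
$y(q-\eta)\le\eta^2-\eta<q-\eta$, and therefore $y=0$.
\end{proof}

\begin{theorem}\label{th:punct}
Under the conditions \eqref{eq:hyp}, every Griesmer $[n,k,d_0-\eta]$ code is
obtained by puncturing $\eta$ coordinates of a Griesmer $[n+\eta,k,d_0]$ code.
The latter code is $\Delta(d_0)$-divisible.
\end{theorem}

\begin{proof}
Consider a subcode of dimension $m$ that contains a nonzero word $c_0$ of
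excess $0$. Each of its words outside $\langle c_0\rangle$ lies in exactly one
of the $[m-1]$ two-dimensional subcodes through $c_0$. By Lemma~\ref{l:line},
its total excess is $\eta[m-1]$. In particular, $C$ has total excess
$\eta[k-1]$, since words of minimum weight have excess $0$.

There are $[k]$ subcodes of dimension $k-1$, and each nonzero word lies in
$[k-1]$ of them. Their average total excess is therefore
\[
 \eta\,[k-1]^2/[k]\ >\ \eta\,[k-2],
\]
where we used $[k-1]^2-[k][k-2]=q^{k-2}$. So one of them, say $\ker\ell$,
contains no nonzero word of excess $0$, and hence no word of weight $d$.

Append $\ell$ as a new coordinate. The new code has minimum distance at least
$d+1$ and length $n+1=g(k,d+1)$, so it is a Griesmer code of distance
$d_0-(\eta-1)$. If $\eta>1$, then \eqref{eq:hyp} still holds with $\eta-1$ in
place of $\eta$, and we repeat the argument. The last assertion is
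Theorem~\ref{th:div}.
\end{proof}

\begin{corollary}
Under the conditions \eqref{eq:hyp}, a Griesmer code of dimension $k$ and
distance $d_0-\eta$ exists if and only if one of dimension $k$ and distance
$d_0$ exists.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{th:punct}. The other follows by puncturing, since
$g(k,d_0)=g(k,d_0-\eta)+\eta$.
\end{proof}

\begin{remark}
The bound $\eta<\sqrt q$ is sharp for square $q$. The complement of a Baer
subplane of $\PG(2,q)$ gives a Griesmer code with $d_0=q^2-q$ and
$\eta=\sqrt q$. No extension by one coordinate increases its distance, because
every point lies on a line that meets the subplane exactly once. The condition
$J\ge\eta+1$ cannot be dropped either. For an odd prime $q$, the conic gives a
Griesmer $[q+1,3,q-1]$ code with $\eta=J=1$, and there is no $[q+2,3,q]$ code.
\end{remark}

\subsection{Extremal examples}\label{ss:sharp}

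For an integer-valued function $F$ on the points of $\PG(k-1,q)$ and a linear
form $\xi$ on $\F_q^k$, put
\[
 |F|=\sum_PF(P),\qquad w_F(\xi)=\sum_{P:\ \xi(P)\ne0}F(P).
\]
We identify sets and multisets of points with their multiplicity functions. A
subspace $U$ of vector dimension $j+1$ has $|U|=[j+1]$. Moreover $w_U(\xi)=0$
if $\xi$ vanishes on $U$, and $w_U(\xi)=q^j$ otherwise.

Examples made of $\F_q$-subspaces alone, as in \cite{SS}, cannot have a divisor
below $q^t$. We use instead an additive code of length two, in the spirit of
the scattered subspaces of \cite{BL}.

\begin{lemma}\label{l:example}
Let $b$ be a power of $p$ with $p\le b\le q/p$, let $x=q+1-b$, and let $t\ge1$.
There is an integer-valued function $F_1$ on $\PG(t+1,q)$ such that
$|F_1|=x[t+1]$, $w_{F_1}\le xq^t$, and $w_{F_1}$ takes the value
$xq^t-bq^{t-1}$.
\end{lemma}

\begin{proof}
Let first $t=1$. Choose an additive subgroup $B\subseteq\F_q$ of order $pb$,
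and consider the additive code $W=\{(z,z^p):z\in B\}$. With
$\Tr:\F_q\to\F_p$ the trace, let
\[
 A=\{(z,z^p,y): z\in B,\ y\in\F_q,\ \Tr(y)=1\}.
\]
We regard these $bq$ nonzero vectors as a multiset of points of $\PG(2,q)$. Let
$O=\langle(0,0,1)\rangle$ and $F_0=1-A+(x-1)O$. Then
$|F_0|=q^2+q+1-bq+x-1=x(q+1)$.

Let $\xi=(\xi_1,\xi_2,\xi_3)\ne0$, and let $\nu$ be the number of vectors of
$A$ on which $\xi$ vanishes. If $\xi_3\ne0$, then
\[
 w_{F_0}(\xi)=q^2-(bq-\nu)+x-1=xq-b+\nu .
\]
Here $\nu$ counts the words of $W$ at which a certain $\F_p$-linear functional
equals $1$. So $\nu\in\{0,b\}$, and $\nu=0$ for $\xi=(0,0,1)$. If $\xi_3=0$,
then $w_{F_0}(\xi)=q^2-bq+\nu=xq-q+\nu$. The equation $\xi_1z+\xi_2z^p=0$ has
at most $p$ solutions, so $\nu\le p\cdot q/p=q$. Thus $F_1=F_0$ has the
required properties.

For $t\ge2$, write $\F_q^{t+2}=\F_q^3\oplus V$ with $\dim V=t-1$. Let $F_1=x$
on the points of $V$. At any other point, let $F_1$ be the value of $F_0$ at
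its projection to $\F_q^3$. Each point of the plane has $q^{t-1}$ preimages, so
$|F_1|=q^{t-1}x(q+1)+x[t-1]=x[t+1]$. If $\xi$ vanishes on $V$, then
$w_{F_1}(\xi)=q^{t-1}w_{F_0}(\xi)$. Otherwise
$w_{F_1}(\xi)=(q-1)q^{t-2}x(q+1)+xq^{t-2}=xq^t$.
\end{proof}

\begin{theorem}\label{th:sharp}
Let $t\ge1$, $1\le a\le q-1$ and $k\ge t+2$. For every sufficiently large $d$
with $d\equiv aq^t\pmod{q^{t+1}}$, there is a Griesmer code of dimension $k$
and minimum distance $d$ that is not $p\Delta(d)$-divisible.
\end{theorem}

\begin{proof}
Write $d=sq^{k-1}-\sum_{j=t}^{k-2}e_jq^j$ with $0\le e_j\le q-1$, so that
$e_t=q-a$. Then $g(k,d)=s[k]-\sum_je_j[j+1]$. Suppose that a function $F$ on
$\PG(k-1,q)$ satisfies
\begin{equation}\label{eq:F}
 |F|=\sum_je_j[j+1],\qquad w_F\le\sum_je_jq^j .
\end{equation}
If $s\ge\max F$, the multiset $s-F$ gives the columns of a generator matrix of
a code of length $g(k,d)$. Its weights are $sq^{k-1}-w_F(\xi)\ge d$ for
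$\xi\neq0$, so it is a Griesmer code of dimension $k$ and distance $d$. There
are finitely many choices of $(e_j)$, and $p\Delta(d)$ divides $q^{k-1}$. It
therefore suffices to find, for each choice, a function $F$ with \eqref{eq:F}
and a form $\xi$ with $p\Delta(d)\nmid w_F(\xi)$.

For each $j>t$, we include in $F$ any $e_j$ subspaces of dimension $j+1$. These
contribute multiples of $q^{t+1}$ to $w_F$. It remains to account for $j=t$.

If $a\ge q/p$, then $\Delta(d)=q^t$. Take two distinct subspaces $U_1,U_2$ of
dimension $t+1$, and add $U_1+(e_t-1)U_2$. A form that vanishes on $U_2$ but
not on $U_1$ has $w_F\equiv q^t\pmod{q^{t+1}}$.

If $a<q/p$, let $b$ be the least power of $p$ larger than $a$. Then
$\Delta(d)=bq^{t-1}$, the number $p\Delta(d)$ divides $q^t$, and
$e_t\ge q+1-b=x$. Add the function $F_1$ of Lemma~\ref{l:example}, placed in a
subspace of dimension $t+2$, together with $e_t-x$ subspaces of dimension
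$t+1$. Then \eqref{eq:F} holds, and some form has
$w_F\equiv-\Delta(d)\pmod{q^t}$.
\end{proof}

\begin{remark}
When $a$ is a power of $p$ and $p^e$ is the largest power of $p$ dividing $d$,
we have $\Delta(d)=p^{e+1}/q$. So Ward's divisor is the best one that depends
on $q$ and $e$ only.
\end{remark}

\section{Additive codes and graphs}\label{s:graphs}

Let $r\ge1$, and let $Q\subseteq\F_{q^r}^{\,n}$ be an $\F_q$-linear code with
$q^k$ words and minimum distance $d$. In this section $\Tr$ is the trace from
$\F_{q^r}$ to $\F_q$. Choose representatives $\omega_1,\dots,\omega_{[r]}$ of
$\F_{q^r}^*/\F_q^*$, put
\[
 \phi(x)=\bigl(\Tr(\omega_1x),\dots,\Tr(\omega_{[r]}x)\bigr),
\]
and apply $\phi$ to each coordinate. For $q=r=2$ this is the concatenation map
of \cite{SKS}. It multiplies weights by $q^{r-1}$, so $\phi(Q)$ is a linear
$[\,n[r],k,q^{r-1}d\,]$ code. This gives the Griesmer bound for additive codes,
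see \cite{Kurz}:
\begin{equation}\label{eq:add}
 n[r]\ \ge\ g(k,q^{r-1}d).
\end{equation}

\begin{theorem}\label{th:add}
If equality holds in \eqref{eq:add} and $q\mid d$, then $Q$ is
$\Delta(d)$-divisible. Here $\Delta(d)$ is computed in base $q$.
\end{theorem}

\begin{proof}
The code $\phi(Q)$ is a Griesmer code, and
$\Delta(q^{r-1}d)=q^{r-1}\Delta(d)$. Apply Theorem~\ref{th:div} and divide the
weights by $q^{r-1}$.
\end{proof}

The \emph{coset graph} $\Gamma$ of the trace dual of $Q$ is the Cayley
multigraph on the space of $\F_q$-linear forms on $Q$ whose connecting multiset
consists of the forms $c\mapsto\Tr(\lambda c_i)$, for $1\le i\le n$ and
$\lambda\in\F_{q^r}^*$. It has degree $(q^r-1)n$. As in \cite{SKS}, it does not
change when $Q$ is replaced by $\phi(Q)$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{th:add}, all eigenvalues of $\Gamma$ are
congruent to its degree modulo $q^r\Delta(d)$. In particular, for a linear
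Griesmer code with $p^e\mid d$ and $p^e\ge q$, they are congruent to the degree
modulo $p^{e+1}$.
\end{corollary}

\begin{proof}
The characters of the vertex group are indexed by the words $c\in Q$. Summing
such a character over the connecting multiset gives the eigenvalue
$(q^r-1)n-q^r\wt(c)$. Now use Theorem~\ref{th:add}, and
Corollary~\ref{c:ward} for $r=1$.
\end{proof}

\section{Conclusion and open problems}\label{s:concl}

We have proved Ward's conjecture and found the exact power of $p$ that the last
nonzero digit of $d$ forces on the weights of a Griesmer code. The same
polynomial identity shows that many Griesmer codes with $q\nmid d$ are
punctured divisible codes.

Three questions remain. First, the examples of Theorem~\ref{th:sharp} have
large $d$ and repeated coordinates. Projective Griesmer codes may admit a
larger divisor. Second, we do not know whether the condition $J\ge q/p$ in
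Theorem~\ref{th:punct} is needed, nor how far the bound $\eta<\sqrt q$ can be
raised over prime fields. Third, it would be interesting to have an analogue of
Theorem~\ref{th:punct} for additive codes. One would have to append a whole
coordinate over $\F_{q^r}$, as in the passage from the punctured dodecacode
back to the dodecacode.

\end{document}
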